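\documentclass{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{terminology}{Terminology}
\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sRH}{\mathsf{RH}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Enumeration of Tautological Classes on Moduli Spaces of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
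We determine the asymptotic dimension of the \emph{tautological ring} of $\Mb_{g,n}$, in Chow and in cohomology, for every fixed genus $g\geq2$, both for labeled and for unlabeled marked points. In the unlabeled case it is asymptotically $c_g\,n^{(3g-5)/2}\rho^{-n}$, where $\rho^{-1}\approx2.65$. With these counts we measure how far Pixton's conjecture and the Gorenstein conjecture are from being true. The relations coming from genus zero and one already give the correct dimension up to a relative error $O(n^{-2})$, and the kernel of the intersection pairing is a fraction of exact order $n^{-2}$ of the tautological ring. The proofs use cycle index sums and singularity analysis together with weight arguments for the boundary strata.\\
\begin{small}\textit{Keywords:} moduli of curves, tautological ring, Pixton's relations, cycle index, asymptotic estimates, singularity analysis
\end{small}
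\end{abstract}

\section{Introduction and results}

Many combinatorial objects consist of a core into which rooted pieces are substituted, and often the generating function of the pieces is known only through a functional equation. Bodirsky, Fusy, Kang, and Vigerske~\cite{BFKV} counted unlabeled outerplanar graphs in this situation. Cycle index sums record the symmetries, the terms that come from nontrivial symmetries are analytic beyond the dominant singularity, and the singular implicit function theorem then applies. The same method can compute the dimension of a vector space that is \emph{spanned} by graphs, provided that the linear relations are under control. For the tautological ring of the moduli space $\Mb_{g,n}$ of stable curves, this is the difficulty. The ring is spanned by decorated graphs, and to find all relations among them is a basic open problem of the subject; see~\cite{Canning}.

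In this paper we solve this problem asymptotically, for fixed genus and many marked points. We find the dimension of the tautological ring, we show that the relations from genus zero and one account for it up to a relative error $O(n^{-2})$, and we prove that the exponent is best possible.

We first recall what is known. Let $\sS_{g,n}$ be the strata algebra, whose basis consists of the decorated stable graphs. It has a chain of quotients
\begin{equation}\label{eq:chain}
\sS_{g,n}\twoheadrightarrow\sL_{g,n}\twoheadrightarrow\sP_{g,n}\twoheadrightarrow\sR_{g,n}\twoheadrightarrow\sRH_{g,n}\twoheadrightarrow\sG_{g,n}.
\end{equation}
In the vector space $\sL$ we impose only the relations that are inserted at vertices of genus at most one. In $\sP$ we impose Pixton's $3$-spin relations~\cite{Pixton}. The rings $\sR$ and $\sRH$ are the tautological rings in Chow and in cohomology, and $\sG$ is the quotient of $\sRH$ by the kernel of its intersection pairing. The \emph{Gorenstein conjecture} asserts $\sR=\sG$, and \emph{Pixton's conjecture} asserts $\sP=\sR=\sRH$.

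Both conjectures hold for $g\leq1$, by work of Keel~\cite{Keel} and Petersen~\cite{Pet1}. Petersen and Tommasi~\cite{PT,Pet2} proved $\sRH_{2,20}\neq\sG_{2,20}$, and Canning~\cite{Canning} extended this to all $g\geq2$ with $2g+n\geq24$. Pixton's conjecture has been verified for further small values of $(g,n)$~\cite{BW}, and its analogue for curves of compact type in several cases~\cite{CLS}. However, a recent preprint gives a counterexample in genus $10^{60}$~\cite{OpenAI}, and Canning, Kong, Pandharipande, Petersen, Pixton, and Schmitt have found a new relation in the cohomology of $\Mb_{2,14}$~\cite{CKPPPS}. These results concern the existence of classes in the kernels of~\eqref{eq:chain}. To our knowledge, the order of growth of these kernels was not known, and neither was the asymptotic dimension of $\sR_{g,n}$ for any $g\geq2$.

The closest enumerative work concerns Betti numbers. Manin~\cite{Manin} and Getzler~\cite{Getzler} treated the Euler characteristic in genus zero and one, and Cotti~\cite{Cotti} treated every fixed genus by a sum over stabilization graphs. Choi and Kiem~\cite{CK1,CK2} obtained the asymptotics of the Betti and Hodge numbers for labeled points. We claim no novelty for the labeled total Betti number, which reappears in Theorem~\ref{thm:betti}. For unlabeled points in genus zero, Choi, Kiem, and Lee~\cite{CKL} derived the tree equation that we use. Betti numbers bound $\sRH$ from above, but they give no upper bound for $\sR$ or $\sP$.

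Our strategy follows~\cite{BFKV}. Forgetting the marked points turns a stable curve into a \emph{core} of bounded complexity. The curve is recovered by substituting rational tails at smooth points and rational bridges at nodes. The series for tails has a square-root singularity, and each bridge contributes the reciprocal of a square root. A component of genus at least two costs four bridges, and this is the source of the factor $n^{-2}$. The new step is to turn such counts into bounds for spaces of relations.

\paragraph*{Contributions.}
The symmetric group $\Sym_n$ acts on all spaces in~\eqref{eq:chain}, and the invariants are the classes on the moduli space of curves with unlabeled points. For a representation $V$ of $\Sym_n$ we define its \emph{size} by
\begin{equation}\label{eq:size}
|V|:=\frac{\dim V}{n!}\quad\text{(labeled case)},\qquad |V|:=\dim V^{\Sym_n}\quad\text{(unlabeled case)}.
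\end{equation}
Every statement about sizes is made for both cases. The genus is fixed, $n\to\infty$, and implied constants may depend on the genus. Let $\omega_g$ be the sum of $1/|\Aut K|$ over the connected trivalent multigraphs $K$ with first Betti number $g$; for example, $\omega_2=5/24$.

\begin{thm}\label{thm:dimension}
Let $g\geq2$, and let $\sA$ be any of $\sL,\sP,\sR,\sRH,\sG$. Then
\[
|\sA_{g,n}|=c_g\,n^{(3g-5)/2}\rho^{-n}\bigl(1+O(n^{-1/2})\bigr),\qquad
c_g=\frac{\omega_g}{\Gamma\bigl(\frac{3g-3}{2}\bigr)}\bigl((2+\rho)^2\beta^3\bigr)^{1-g}.
\]
In the labeled case $\rho=e-2$ and $\beta=\sqrt{2(e-2)/e}$. In the unlabeled case $\rho\approx0.377$ and $\beta\approx1.04$ are given by Equation~\eqref{eq:constants}.
\end{thm}

The five spaces agree much more closely than this error term shows.

\begin{thm}\label{thm:upper}
For $g\geq2$ we have $|\ker(\sL_{g,n}\to\sG_{g,n})|=O(n^{-2})\,|\sR_{g,n}|$.
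\end{thm}

Thus Pixton's conjecture, the Gorenstein conjecture, and the injectivity of the cycle class map on $\sR$ all hold up to a fraction $O(n^{-2})$ of the ring. Our last result shows that a single counterexample in genus two forces a failure of exactly this order in every genus $g\geq 2$.

\begin{thm}\label{thm:lower}
Let $g\geq2$.
\begin{enumerate}
\item[(1)] We have $|\ker(\sRH_{g,n}\to\sG_{g,n})|=\Theta(n^{-2})\,|\sR_{g,n}|$.
\item[(2)] Let $\sA\twoheadrightarrow\sB$ be two of $\sP,\sR,\sRH,\sG$. If $\sA_{2,m}\to\sB_{2,m}$ is not injective for some $m\geq1$, then $|\ker(\sA_{g,n}\to\sB_{g,n})|=\Theta(n^{-2})\,|\sR_{g,n}|$.
\end{enumerate}
\end{thm}

In particular, the tautological ring of $\Mb_{g,n}/\Sym_n$ is not Gorenstein for large $n$. Part (2) applies to $\sP\to\sRH$ given one cohomological relation in genus two that is not a $3$-spin relation, such as the new relation of~\cite{CKPPPS}.

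\paragraph*{Outline.}
Section~\ref{sec:prelim} collects the tools that we cite. Section~\ref{sec:exact} derives generating functions for tails and bridges, and for curves and decorated graphs with a given core. Section~\ref{sec:asymptotic} analyzes their singularities and finds the asymptotic size of $\sRH$. Section~\ref{sec:relations} bounds the kernels from above and from below and completes the proofs of the three theorems.

\section{Preliminaries}\label{sec:prelim}

All spaces are defined over $\CC$. Homology, cohomology, and Chow groups have rational coefficients.

\subsection{Cycle index sums}

Let $V=(V_n)$ be a sequence of finite-dimensional representations of the groups $\Sym_n$. We write $V(S)$ for the copy of $V_n$ indexed by an $n$-element set $S$. The cycle index sum of $V$ is
\[
Z(V)=\sum_n\frac1{n!}\sum_{\sigma\in\Sym_n}\operatorname{tr}(\sigma\,|\,V_n)\prod_k s_k^{j_k(\sigma)},
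\]
where $j_k(\sigma)$ counts the $k$-cycles of $\sigma$. In the labeled case we put $s_1=x$ and $s_k=0$ for $k\geq2$, and in the unlabeled case we put $s_k=x^k$. Either way we obtain the \emph{series} $\sum_n|V_n|x^n$ of $V$. Size is additive in exact sequences and unchanged by duality.

For a series $f$ we put $f^{[1]}=f$. For $j\geq2$ we put $f^{[j]}=f(0)$ in the labeled case and $f^{[j]}=f(x^j)$ in the unlabeled case. We write $f\preceq f'$ for coefficientwise inequality. The following rules are standard~\cite{BLL}.

The \emph{product} $S\mapsto\bigoplus_{S=S'\sqcup S''}V(S')\otimes W(S'')$ has the product series. If a class of structures has series $f$ with $f(0)=0$, then the series $Z_k(f^{[1]},f^{[2]},\ldots)$ for sets of $k$ such structures satisfies
\begin{equation}\label{eq:set}
\sum_{k\geq0}z^kZ_k(f^{[1]},f^{[2]},\ldots)=\exp\Bigl(\sum_{j\geq1}\frac{z^jf^{[j]}}{j}\Bigr).
\end{equation}
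Here $Z_k$ is the cycle index of $\Sym_k$. If an automorphism $\alpha$ of finite order commutes with the groups $\Sym_n$, its \emph{trace series} is obtained by replacing dimensions in~\eqref{eq:size} by traces of $\alpha$, where odd cohomology counts negatively. If $\alpha$ permutes the factors of a product, its trace series is
\begin{equation}\label{eq:trace}
\prod_O f_O^{[|O|]}.
\end{equation}
Here $O$ runs over the orbits of $\alpha$ on the factors, and $f_O$ is the trace series of $\alpha^{|O|}$ on one factor in $O$.

For a space $Y$ with an action of $\Sym_n$ we put
\[
\|Y\|=\sum_i|H^i_c(Y)|,\qquad \chi(Y)=\sum_i(-1)^i|H^i_c(Y)|.
\]
Over a finite invariant stratification, $\|\cdot\|$ is subadditive and $\chi$ is additive.

\subsection{The strata algebra}

A stable graph $\Lambda$ has vertices $v$ of genus $g_v$ and valence $n_v$. It determines a gluing map $\xi_\Lambda$ on $\Mb_\Lambda=\prod_v\Mb_{g_v,n_v}$ and a locally closed stratum $\M_\Lambda$. A \emph{decoration} $\gamma$ assigns to each vertex a monomial, of degree at most $3g_v-3+n_v$, in the classes $\kappa_i$ and the classes $\psi_h$ of its half-edges. The isomorphism classes of pairs $(\Lambda,\gamma)$ form a basis of $\sS_{g,n}$, and $(\Lambda,\gamma)$ maps to $\xi_{\Lambda*}\gamma$ in Chow and in cohomology. Inserting decorated graphs at the vertices of $\Lambda$ defines $\xi_{\Lambda*}$ on strata algebras.

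We define $\sL_{g,n}$ as the quotient of $\sS_{g,n}$ by the span of all $\xi_{\Lambda*}(\bigotimes_v z_v)$ such that, for some vertex with $g_v\leq1$, the element $z_v$ vanishes in $H^*(\Mb_{g_v,n_v})$. We use three known facts.

\begin{enumerate}
\item[(F1)] \cite[Appendix A]{GP}. The fiber product of $\xi_\Lambda$ and $\xi_{\Lambda'}$ is the disjoint union of the spaces $\Mb_{\Lambda''}$, where $\Lambda''$ is equipped with contractions to $\Lambda$ and to $\Lambda'$ such that every edge survives in at least one of them. The operator $\xi_{\Lambda'}^*\xi_{\Lambda*}$ is the sum over these $\Lambda''$ of pull-back followed by push-forward, with a factor $-\psi_h-\psi_{h'}$ for each edge $\{h,h'\}$ that survives in both. This formula defines products and gluing pull-backs in $\sS$.

\item[(F2)] \cite{Keel,Pet1}. All cohomology of $\Mb_{0,n}$ is even and tautological. All even cohomology of $\Mb_{1,n}$ is tautological.

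\item[(F3)] The $3$-spin relations form graded ideals that are stable under relabeling and gluing push-forward. The gluing pull-back of such a relation is a sum of tensors that have a $3$-spin relation in some factor~\cite{Pixton,PPZ}. These relations hold in cohomology~\cite{PPZ} and in Chow~\cite{Janda}, and they are all the cohomological relations for $g\leq1$ (\cite{Keel,Pet1,PPZ}; see also~\cite{BW}).
\end{enumerate}
Fact (F3) gives the chain~\eqref{eq:chain}.

\subsection{Homology of closed subspaces}

Let $Y$ be smooth and proper, let $\Sigma\subset Y$ be closed, and put $U=Y\setminus\Sigma$. We identify $H_*(Y)$ with $H^*(Y)$ by Poincar\'e duality. If $\Sym_n$ acts on the pair, the long exact sequence shows that
\begin{equation}\label{eq:les}
\text{the kernel and the cokernel of }H_*(\Sigma)\to H_*(Y)\text{ have size at most }\|U\|.
\end{equation}
The next lemma is the homological form of~\cite[8.2.5 and 8.2.7]{Deligne}. It rests on purity and proper descent, and holds equally for Deligne--Mumford stacks.

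\begin{lem}[Deligne]\label{lem:deligne}
Let $\tilde\Sigma\to\Sigma$ be surjective, with $\tilde\Sigma$ smooth and proper.
\begin{enumerate}
\item[(1)] $H_*(\tilde\Sigma)$ and $H_*(\Sigma)$ have the same image in $H_*(Y)$.
\item[(2)] If $\tilde\Sigma\times_\Sigma\tilde\Sigma$ is smooth, with projections $p_1,p_2$, then the kernel of $H_*(\tilde\Sigma)\to H_*(\Sigma)$ is the image of $p_{1*}-p_{2*}$.
\end{enumerate}
\end{lem}

\subsection{Singularity analysis}

A $\Delta$-domain at $\rho$ is a disc of radius greater than $\rho$ from which an acute sector around the ray $[\rho,\infty)$ has been removed. Put $X=\sqrt{1-x/\rho}$. If $f$ is analytic in a $\Delta$-domain and $f=cX^{-\ell}+O(X^{1-\ell})$ near $\rho$, for an integer $\ell$, then the transfer theorem~\cite[Ch.~VI]{FS} gives
\begin{equation}\label{eq:transfer}
[x^n]f=\frac{c}{\Gamma(\ell/2)}\,n^{\ell/2-1}\rho^{-n}+O\bigl(n^{(\ell-3)/2}\rho^{-n}\bigr),\qquad\text{where }1/\Gamma(0)=0.
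\end{equation}

\begin{thm}[singular implicit functions, {\cite[Thm.~VII.3]{FS}}]\label{thm:implicit}
Let $\Psi(x,y)$ be analytic in a bidisc around the origin, with nonnegative coefficients, not affine in $y$, and with $\Psi(0,0)=\Psi_y(0,0)=0$. Let $T$ be the series with $T(0)=0$ and $T=\Psi(x,T)$, and assume that the differences of the exponents occurring in $T$ have greatest common divisor one. Suppose that a point $(\rho,\tau)$ of the bidisc has positive coordinates and satisfies $\Psi=\tau$ and $\Psi_y=1$. Then $T$ is analytic in a $\Delta$-domain at $\rho$, and
\[
T=\tau-\beta X+O(X^2),\qquad\beta=\sqrt{2\rho\,\Psi_x(\rho,\tau)/\Psi_{yy}(\rho,\tau)}.
\]
\end{thm}

\section{Exact enumeration of curves and decorated graphs}\label{sec:exact}

We begin with the rational pieces and then substitute them into cores. By convention, $\Mb_{0,S}$ is a point if $S$ has at most two elements.

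\subsection{Enumeration of tails and bridges}

\begin{terminology}[tree, forest, tail, bridge]
A \emph{tree} on a set $S$ is a rooted tree with leaf set $S$ in which every inner vertex $w$ has $k_w\geq3$ children and carries a weight $\mu_w\in\{1,\ldots,k_w-2\}$. A single leaf is a tree. A \emph{forest} on $S$ is a set of trees whose leaf sets partition $S$. The points of $\Mb_{0,S\cup\{*\}}$ are called \emph{tails}, and the points of $\Mb_{0,S\cup\{h,h'\}}$ are called \emph{bridges}. Only the elements of $S$ are permuted and counted.
\end{terminology}

For $J\subsetneq S$ with at least two elements, let $D_J$ be the boundary divisor of $\Mb_{0,S\cup\{*\}}$ that separates $J$ from the other points, and put $D_S=-\psi_*$. To a forest $\mathcal F$ we attach the monomial
\begin{equation}\label{eq:monomial}
D_{\mathcal F}=\prod_w D_{J(w)}^{\mu_w},
\end{equation}
where $J(w)$ is the set of leaves below the inner vertex $w$. By a theorem of Yuzvinsky~\cite{Yuz}, the monomials $D_{\mathcal F}$ form a basis of $H^*(\Mb_{0,S\cup\{*\}})$. This basis is permuted by the permutations of $S$.

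Let $T$ be the series of trees, $F$ the series of forests, and $E$ the series of the cohomology of bridges. Thus $F$ is also the series of the cohomology of tails. Equation~\eqref{eq:TF} below is the total-dimension form of the recursion in~\cite{CKL}.

\begin{lem}[tails and bridges]\label{lem:TFE}
Put $A=\sum_{j\geq1}T^{[j]}$. Then
\begin{gather}
T=x+\sum_{k\geq3}(k-2)Z_k(T^{[1]},T^{[2]},\ldots),\qquad F=\exp\Bigl(\sum_{j\geq1}\frac{T^{[j]}}{j}\Bigr),\label{eq:TF}\\
(2-A)F=2+x,\qquad E=\frac1{1-A}.\label{eq:AE}
\end{gather}
\end{lem}

\begin{proof}
Decomposing a tree at its root gives~\eqref{eq:TF}. Differentiating~\eqref{eq:set} at $z=1$ gives $\sum_kkZ_k=AF$. Hence $T=x+(A-2)F+2+T$, which is the first equation of~\eqref{eq:AE}.

With $h'$ in the role of $*$, the series $E$ counts forests with one additional distinguished leaf $h$. Such a forest consists of the tree containing $h$ and an ordinary forest. The tree is a sequence of inner vertices leading to $h$, each with a set of further subtrees. One such vertex has the series $\sum_{k\geq3}(k-2)Z_{k-1}=1+(A-1)F$. Therefore $E=F/\bigl((1-A)F\bigr)$.
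\end{proof}

\subsection{Enumeration of configurations on a smooth curve}

Let $\X\to B$ be a smooth proper family of curves over a smooth variety, with finitely many disjoint sections removed. The fibers may be disconnected. Let $\X[S]$ be the relative Fulton--MacPherson space~\cite{FM}. Its points are configurations of points labeled by $S$ in a fiber of $\X$, where points that coincide are placed on a tail. The space $\X[S]$ is smooth, and there is a proper map $p$ from it to the fiber power $\X^S_B$. If the coincidences of $z\in\X_B^S$ partition $S$ into blocks $b$, then $p^{-1}(z)=\prod_b\Mb_{0,b\cup\{*\}}$. The next lemma is a sheaf version of the decomposition of Li~\cite{Li}.

\begin{lem}[configurations]\label{lem:FM}
\begin{enumerate}
\item[(1)] There are positive integers $c,N$ such that $\sum_n\|\X[n]\|x^n\preceq cF^N$.
\item[(2)] Let $B$ be a point and let $\alpha$ be an automorphism of $\X$ of finite order. Write $\lambda(\alpha)$ for its alternating trace on $H_c^*(\X)$. Then the trace series of $\alpha$ on $H_c^*(\X[n])$ is $\exp\bigl(\sum_{j\geq 1}\lambda(\alpha^j)T^{[j]}/j\bigr)$.
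\end{enumerate}
\end{lem}

\begin{proof}
Let $D_J\subset\X[S]$ be the divisor on which $J$ forms a tail. Consider a fiber of $p$. If $J$ is not contained in a block, then $D_J$ misses the fiber. If $J\subsetneq b$, it restricts to the boundary divisor $D_J$ of the factor $\Mb_{0,b\cup\{*\}}$. If $J=b$, its normal bundle is the product of the tangent lines at the node, so it restricts to $-\psi_*$.

For a forest $\mathcal F$ on $S$, let $\Delta_{\mathcal F}\subset\X^S_B$ be the closed diagonal on which the leaves of each tree coincide. Formula~\eqref{eq:monomial} defines a class on $\X[S]$, and hence a section of $R^*p_*\QQ$, which vanishes outside $\Delta_{\mathcal F}$. We obtain an equivariant map of sheaves
\[
\bigoplus_{\mathcal F}\QQ_{\Delta_{\mathcal F}}\longrightarrow R^*p_*\QQ .
\]
By Yuzvinsky's theorem it is an isomorphism on every stalk. So the Leray spectral sequence for $H_c^*(\X[S])$ starts with $\bigoplus_{\mathcal F}H_c^*(\Delta_{\mathcal F})$, with even shifts of degree. If $\mathcal F$ has $m$ trees, then $\Delta_{\mathcal F}\cong\X^m_B$.

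If $B$ is a point, this sum is the graded symmetric algebra on $H_c^*(\X)\otimes(\text{trees})$. Taking alternating traces gives (2).

For (1), decompose $B$ into a finite number $c$ of open cells. Then $\dim H_c^*(B;\mathcal V)\leq c\operatorname{rank}\mathcal V$ for every local system $\mathcal V$. Let $N$ be the total dimension of $H_c^*$ of a fiber of $\X$. The spectral sequence of $\X^m_B\to B$ gives $\dim H_c^*(\Delta_{\mathcal F})\leq cN^m$. The stabilizer of $\mathcal F$ permutes the trees through a group $\prod_i\Sym_{m_i}$, where the $m_i$ are the multiplicities of isomorphic trees. An $m_i$-th graded symmetric power of an $N$-dimensional space has dimension at most $\binom{N+m_i-1}{m_i}$, so the invariants have dimension at most $c\prod_i\binom{N+m_i-1}{m_i}$. In both cases the bound is $c$ times the number of ways to color the trees with $N$ colors. Colored forests have the series $F^N$.
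\end{proof}

Let $E^-$ be the trace series, on the cohomology of bridges, of the \emph{flip} that exchanges $h$ and $h'$. We compute it by the chain decomposition used in~\cite{Getzler}.

\begin{lem}[flipped bridges]\label{lem:flip}
$E^-=\frac12\Bigl(1+\exp\bigl(2\sum_{j\text{ odd}}T^{[j]}/j\bigr)\Bigr)E^{[2]}$.
\end{lem}

\begin{proof}
Call a bridge with $S\neq\emptyset$ a \emph{bead} if $h$ and $h'$ lie on the same component. Stratify the bridges by the chain of components from $h$ to $h'$. The strata are products of spaces of beads, so by~\eqref{eq:AE} the Euler characteristic series of beads is $A$. The flip reverses the chain. It exchanges beads in pairs and flips the middle bead, if there is one. If $A^-$ is its trace series on beads, then~\eqref{eq:trace} gives
\[
E^-=\frac{1+A^-}{1-A^{[2]}}=(1+A^-)E^{[2]}.
\]
For $S\neq\emptyset$, the space $\CC^*[S]$ is a principal $\CC^*$-bundle over the space of beads, and the flip lifts to the inversion of $\CC^*$. The inversion has $\lambda=2$, and its square has $\lambda=0$. Lemma~\ref{lem:FM}(2) therefore gives $1+2A^-=\exp\bigl(2\sum_{j\text{ odd}}T^{[j]}/j\bigr)$.
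\end{proof}

\subsection{Enumeration of curves with a given core}

For later use we allow $a$ additional marked points that are not permuted, with $2g-2+a>0$. Let $\pi:\Mb_{g,a+n}\to\Mb_{g,a}$ forget the $n$ permuted points.

\begin{terminology}[core]
The \emph{core} of a curve in $\Mb_{g,a+n}$, or of its stable graph, is the stable graph $K$ of its image under $\pi$. We write $\ell(K)$ for the number of edges and legs of $K$, and $Y_{K,n}=\pi^{-1}(\M_K)$. A core is \emph{trivalent} if all its vertices have genus zero and valence three.
\end{terminology}

There are finitely many cores, and
\begin{equation}\label{eq:ell}
\ell(K)=\ell-\dim\M_K,\qquad\text{where }\ell:=3g-3+2a\geq2 .
\end{equation}
The trivalent cores are those with $\dim\M_K=0$. They have $2g-2+a$ vertices.

\begin{lem}[curves with core $K$]\label{lem:core}
\begin{enumerate}
\item[(1)] There are positive integers $c,N$ such that $\sum_n\|Y_{K,n}\|x^n\preceq cF^NE^{\ell(K)}$.
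\item[(2)] Let $K$ be trivalent, and let $\X$ be the corresponding curve without its nodes and marked points. Then
\[
\sum_n\chi(Y_{K,n})x^n=\frac1{|\Aut K|}\sum_{\alpha\in\Aut K}\exp\Bigl(\sum_{j\geq1}\frac{\lambda(\alpha^j)T^{[j]}}{j}\Bigr)\prod_OE_O^{[|O|]}.
\]
Here $O$ runs over the orbits of $\alpha$ on edges and legs, and $E_O=E^-$ if $\alpha^{|O|}$ reverses the edges in $O$, and $E_O=E$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth variety $B$ that is a finite \'etale cover of $\prod_v\M_{g_v,n_v}$, for instance by level structures. Let $\X\to B$ be the family of glued curves without their nodes and marked points, and let $Y'_n$ be the pull-back of $\pi$ to $B$. Then $Y'_n$ is a finite covering of $Y_{K,n}$, so $\|Y_{K,n}\|\leq\|Y'_n\|$.

For a point of $Y'_n$ and an edge or leg $e$ of $K$, let $S_e$ be the set of permuted points that are contracted to the node or marked point $e$. Let $S_0$ be the set of the remaining permuted points. The part of the curve that is contracted to $e$ is an arbitrary bridge on $S_e$. Hence the locus where these sets are prescribed is
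\[
\X[S_0]\times\prod_e\Mb_{0,S_e\cup\{h,h'\}}.
\]
The condition that $S_0$ has at most $i$ elements is closed. The locus where it has exactly $i$ elements is the disjoint union of the corresponding products. Part (1) follows from subadditivity, the product rule, and Lemma~\ref{lem:FM}(1).

If $K$ is trivalent, we take $B$ to be a point. The automorphism group of the curve is $\Aut K$, and $H_c^*(Y_{K,n})=H_c^*(Y'_n)^{\Aut K}$. We average the trace series over $\Aut K$ and apply~\eqref{eq:trace} and Lemma~\ref{lem:FM}(2).
\end{proof}

\subsection{Enumeration of decorated graphs with a given core}

Let $\sL_{K,n}\subset\sL_{g,a+n}$ be the span of the decorated graphs with core $K$. For $\theta>1$ put
\[
\Xi_\theta=\exp\Bigl(\sum_{j\geq1}\frac1j\,\frac{\theta^{2j}}{1-\theta^{-j}}\,(F-1)^{[j]}\Bigr).
\]

\begin{lem}[decorated graphs with core $K$]\label{lem:decorated}
Let $K$ have $N$ vertices. For every $\theta>1$ there is a constant $c$ such that $\sum_n|\sL_{K,n}|x^n\preceq c\,\Xi_\theta^NE^{\ell(K)}$.
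\end{lem}

\begin{proof}
A stable graph with core $K$ is obtained from $K$ in two steps. Into every edge and leg we insert a stable graph of genus zero, or nothing. To every vertex we attach some \emph{branches}, each of which is a single leg or a stable graph of genus zero. In $\sL$, a decorated subgraph of genus zero matters only through its cohomology class. So $\sL_{K,n}$ is an equivariant quotient of a product that has one factor with series $E$ for each edge and leg, and one factor for each vertex $v$. The factor at $v$ has a permutation basis. A basis element is a set of $m$ branches, each given by a nonempty forest, together with a monomial at $v$.

This monomial has degree at most $d+m$, where $d=3g_v-3+n_v$ is computed in $K$. Its part in the $\kappa$-classes and in the $\psi$-classes of the half-edges of $K$ can be chosen in at most $c'\theta^m$ ways, because the partition function grows subexponentially. The rest of the monomial consists of exponents $k_1,\ldots,k_m\geq0$ at the branches. Their sum is at most $d+m$, so $1\leq\theta^d\prod_i\theta^{1-k_i}$.

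The factor at $v$ is therefore bounded by $c'\theta^d$ times the series for sets of pairs (nonempty forest, exponent $k$), where a pair has weight $\theta^{2-k}$. Applying~\eqref{eq:set} for each $k$ and multiplying, we find that this series is $\Xi_\theta$.
\end{proof}

\section{Asymptotic enumeration of tautological classes}\label{sec:asymptotic}

\subsection{Asymptotic estimates}

Let $\rho$ be the radius of convergence of $T$. As in~\cite{BFKV}, the main point is that $\rho$ is a branch point of the implicit equation and not a singularity of its terms.

\begin{lem}[the singularity of $T$]\label{lem:singular}
We have $0<\rho<1$, $A(\rho)=1$, and $F(\rho)=2+\rho$. The series $T$ and $E$ are analytic in a $\Delta$-domain at $\rho$, and for some $\beta>0$
\[
T=T(\rho)-\beta X+O(X^2),\qquad E=(\beta X)^{-1}+O(1).
\]
In the labeled case $\rho=e-2$ and $\beta^2=2(e-2)/e$. In the unlabeled case
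\begin{equation}\label{eq:constants}
\log(2+\rho)+\sum_{j\geq2}\Bigl(1-\frac1j\Bigr)T(\rho^j)=1,\qquad
\beta^2=\frac{2\rho}{2+\rho}+2\sum_{j\geq2}(j-1)\rho^jT'(\rho^j).
\end{equation}
\end{lem}

\begin{proof}
A tree with $n$ leaves has fewer than $2n$ vertices, and its weights can be chosen in at most $2^{2n}$ ways. So there are at most exponentially many unlabeled trees. The labeled coefficients are no larger than the unlabeled ones, and hence $\rho>0$. By~\eqref{eq:TF} we have $T\geq x+T^3/6$ on $[0,\rho)$. Thus $\rho$ and $\tau:=T(\rho)$ are finite. In the unlabeled case $[x^n]T\geq1$ for $n\geq3$, so the finiteness of $\tau$ forces $\rho<1$.

Put $A_*=\sum_{j\geq2}T^{[j]}$ and $B_*=\sum_{j\geq2}T^{[j]}/j$. In the labeled case both vanish. In the unlabeled case both are analytic for $|x|<\sqrt\rho$, because $T(x^j)=O(|x|^j)$ uniformly in $j\geq2$ on compact subsets of this disc. Now $T=\Psi(x,T)$, where
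\[
\Psi(x,y)=x+\sum_{k\geq3}(k-2)Z_k(y,T^{[2]},T^{[3]},\ldots)=x+2+y+(y+A_*-2)e^{y+B_*}.
\]
This function has nonnegative coefficients, is entire in $y$, and is analytic in $x$ in a disc of radius greater than $\rho$. If $\Psi_y(\rho,\tau)\neq1$, the implicit function theorem would continue $T$ past $\rho$, contrary to Pringsheim's theorem. So $\Psi_y(\rho,\tau)=1$. The exponents $3$ and $4$ occur in $T$, and Theorem~\ref{thm:implicit} applies.

At $y=T$ we have
\[
\Psi_y=1+(A-1)F,\qquad\Psi_{yy}=AF,\qquad\Psi_x=1+F\bigl(A_*'+(A-2)B_*'\bigr).
\]
Hence $A(\rho)=1$, and~\eqref{eq:AE} gives $F(\rho)=2+\rho$. Substituting these values into $\log F=A-A_*+B_*$ and into the formula for $\beta$ gives the stated constants. In particular $\rho=e-2<1$ in the labeled case.

Since $A_*$ is analytic at $\rho$, we have $1-A=\beta X+O(X^2)$. The exponents $3$ and $4$ occur in $A$, so $A(x)\neq1$ for $|x|\leq\rho$ and $x\neq\rho$. The claims about $E$ follow.
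\end{proof}

Call a series \emph{tame} if it has the form $\Phi(x,T(x))$, where $\Phi$ is analytic on $\{|x|<R\}\times\CC$ for some $R>\rho$. Sums and products of tame series are tame. The estimate $T(x^j)=O(|x|^j)$ shows that $\exp(\sum_j\lambda_jT^{[j]}/j)$ is tame for every bounded sequence $(\lambda_j)$, and in particular so are $F$ and $1/F$. If $f$ converges for $|x|<\rho$, then $f^{[j]}$ is tame for $j\geq2$. By Lemma~\ref{lem:flip}, the series $E^-$ is tame. Finally, we fix $\theta>1$ with $\theta^2\rho<1$. Then $\Xi_\theta$ is tame, because $(F-1)^{[j]}=O(|x|^j)$ for $j\geq2$.

For a tame series $f$ and an integer $i\geq0$, Lemma~\ref{lem:singular} and~\eqref{eq:transfer} give
\begin{equation}\label{eq:tame}
[x^n]\,fE^i=\frac{f(\rho)}{\beta^i\,\Gamma(i/2)}\,n^{i/2-1}\rho^{-n}+O\bigl(n^{(i-3)/2}\rho^{-n}\bigr).
\end{equation}
Since $F=(2+\rho)(1-\beta X)+O(X^2)$, we also obtain
\begin{equation}\label{eq:genus0}
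|H^*(\Mb_{0,1+n})|=\Theta(n^{-3/2}\rho^{-n}),\qquad|H^*(\Mb_{0,2+n})|=\Theta(n^{-1/2}\rho^{-n}).
\end{equation}

We return to $\Mb_{g,a+n}$ with $2g-2+a>0$ and $\ell=3g-3+2a$. Let $\omega_{g,a}$ be the sum of $1/|\Aut K|$ over the trivalent cores, and put
\[
b_n=\frac{\omega_{g,a}}{(2+\rho)^{2g-2+a}\,\beta^\ell\,\Gamma(\ell/2)}\;n^{\ell/2-1}\rho^{-n}.
\]

\begin{lem}[small cores]\label{lem:small}
If $K$ is not trivalent, then $\|Y_{K,n}\|=O(n^{-1/2}b_n)$. If $K$ has a vertex of genus at least two, then $\|Y_{K,n}\|$ and $|\sL_{K,n}|$ are $O(n^{-2}b_n)$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:core}(1) and~\ref{lem:decorated}, both quantities are bounded by $[x^n]fE^{\ell(K)}$ with $f$ tame. If $\ell(K)\geq1$, this is $O(n^{-\dim\M_K/2}\,b_n)$ by~\eqref{eq:ell} and~\eqref{eq:tame}. In this case every vertex has valence at least one, so a vertex of genus at least two contributes at least $4$ to $\dim\M_K$. If $\ell(K)=0$, then $a=0$ and $\ell\geq3$. The bound is then $O(n^{-3/2}\rho^{-n})=O(n^{-(\ell+1)/2}b_n)$.
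\end{proof}

\begin{thm}[asymptotic size of the tautological cohomology]\label{thm:betti}
Both $|H^*(\Mb_{g,a+n})|$ and $|\sRH_{g,a+n}|$ are equal to $b_n\bigl(1+O(n^{-1/2})\bigr)$.
\end{thm}

\begin{proof}
Let $\Sigma_0$ be the closed locus of curves with trivalent core, and let $U_0$ be its complement. Lemma~\ref{lem:small} gives $\|U_0\|=O(n^{-1/2}b_n)$. The locus $\Sigma_0$ is covered by spaces $\Mb_\Lambda$ in which all vertices have genus zero. By (F2) and Lemma~\ref{lem:deligne}(1), the image of $H_*(\Sigma_0)$ is tautological. So~\eqref{eq:les} gives $|H^*/\sRH|\leq\|U_0\|$. In particular, the odd cohomology has size at most $\|U_0\|$. Both sizes in the statement are therefore equal to
\[
\chi(\Mb_{g,a+n})+O(\|U_0\|)=\chi(\Sigma_0)+O(\|U_0\|).
\]

We evaluate $\chi(\Sigma_0)$ by Lemma~\ref{lem:core}(2). The curve $\X$ consists of $2g-2+a$ spheres with three punctures each. So the identity contributes $F^{-(2g-2+a)}E^\ell$. Every other automorphism moves or reverses an edge, and so contributes a tame series times $E^i$ with $i<\ell$. Summing over $K$ and applying~\eqref{eq:tame} gives $\chi(\Sigma_0)=b_n(1+O(n^{-1/2}))$.
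\end{proof}

\subsection{Numerical approximation of the growth constant}

In the unlabeled case, Equation~\eqref{eq:TF} gives
\[
T=x+x^3+2x^4+4x^5+8x^6+17x^7+36x^8+\cdots.
\]
The left-hand side of the first equation in~\eqref{eq:constants} is increasing in $\rho$, so this equation determines $\rho$. It evaluates $T$ only at $\rho^2,\rho^3,\ldots$, well inside the disc of convergence. Truncating $T$ as above gives $\rho\approx0.377$ and $\beta\approx1.04$. No proof depends on these approximations.

\section{Tautological relations}\label{sec:relations}

\subsection{Relations from genus zero and one}

We keep the $a$ fixed points. Let $\Sigma\subset\Mb_{g,a+n}$ be the closed locus of curves all of whose components have geometric genus at most one, and let $U$ be its complement. Let $\sL'\subset\sL_{g,a+n}$ be the span of the decorated graphs all of whose vertices have genus at most one. Stabilization contracts only vertices of genus zero, so Lemma~\ref{lem:small} gives
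\begin{equation}\label{eq:errors}
\|U\|=O(n^{-2}b_n),\qquad|\sL_{g,a+n}/\sL'|=O(n^{-2}b_n).
\end{equation}

Let $\tilde\Sigma$ be the disjoint union of the spaces $\Mb_\Lambda$ in which all vertices have genus at most one. It surjects onto $\Sigma$. For each such $\Lambda$ we write
\[
H_*(\Mb_\Lambda)=W_\Lambda\oplus W_\Lambda^{\mathrm{odd}},
\]
where $W_\Lambda$ is the tensor product of the even homology groups of the factors, and $W_\Lambda^{\mathrm{odd}}$ is the sum of the K\"unneth components with at least one odd factor. By (F2), $W_\Lambda=\bigotimes_v\sRH_{g_v,n_v}$.

\begin{lem}[missing relations]\label{lem:missing}
$|\ker(\sL'\to\sRH_{g,a+n})|\leq\|U\|$.
\end{lem}

\begin{proof}
Put $W=\bigoplus_\Lambda W_\Lambda$. Lifting to the strata algebra at each vertex and gluing defines a surjection $q:W\to\sL'$. It is independent of the lifts, by the definition of $\sL$. We claim that $q$ vanishes on the kernel of $W\to H_*(\Sigma)$.

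By (F1), the space $\tilde\Sigma\times_\Sigma\tilde\Sigma$ is a disjoint union of spaces $\Mb_{\Lambda''}$, again with vertices of genus at most one, and its two projections are gluing maps. By Lemma~\ref{lem:deligne}(2), the kernel of $H_*(\tilde\Sigma)\to H_*(\Sigma)$ is spanned by the elements $p_{1*}y-p_{2*}y$ with $y\in H_*(\Mb_{\Lambda''})$.

Consider one of the gluing maps $\Mb_{\Lambda''}\to\Mb_\Lambda$. It sends $W_{\Lambda''}$ into $W_\Lambda$. It also sends $W^{\mathrm{odd}}_{\Lambda''}$ into $W^{\mathrm{odd}}_\Lambda$. Indeed, at most one vertex of genus one lies over any vertex of $\Lambda$, and vertices of genus zero have no odd homology, so two odd factors are never merged. It follows that the kernel of $W\to H_*(\Sigma)$ is spanned by the elements $p_{1*}y-p_{2*}y$ with $y\in W_{\Lambda''}$. Gluing is associative, so $q(p_{1*}y)=q(p_{2*}y)$. This proves the claim.

Hence $q$ factors through the image $W'$ of $W$ in $H_*(\Sigma)$. The resulting surjection $W'\to\sL'$ sends the class of each decorated graph to that decorated graph. So it is $\Sym_n$-equivariant and commutes with the maps to $H^*(\Mb_{g,a+n})$. The kernel in the statement is thus a subquotient of the kernel of $H_*(\Sigma)\to H_*(\Mb_{g,a+n})$, and~\eqref{eq:les} applies.
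\end{proof}

\begin{lem}[kernel of the pairing]\label{lem:radical}
$|\ker(\sRH_{g,a+n}\to\sG_{g,a+n})|\leq\|U\|$.
\end{lem}

\begin{proof}
Let $V\subset H^*(\Mb_{g,a+n})$ be the image of $\bigoplus_\Lambda W^{\mathrm{odd}}_\Lambda$. By (F1), the pull-back of a tautological class to $\Mb_\Lambda$ lies in $W_\Lambda$, so it pairs to zero with $W^{\mathrm{odd}}_\Lambda$. The projection formula shows that $V$ is orthogonal to $\sRH$. Therefore
\[
\sRH\cap\sRH^\perp\subset(\sRH+V)^\perp .
\]
By Poincar\'e duality, the right-hand side is dual to $H^*/(\sRH+V)$. By Lemma~\ref{lem:deligne}(1), the space $\sRH+V$ contains the image of $H_*(\Sigma)$. The bound follows from~\eqref{eq:les}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dimension} and~\ref{thm:upper}]
The two lemmas and~\eqref{eq:errors} give
\[
|\ker(\sL_{g,a+n}\to\sG_{g,a+n})|\leq|\sL_{g,a+n}/\sL'|+2\|U\|=O(n^{-2}b_n).
\]
Together with Theorem~\ref{thm:betti}, this shows that
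\begin{equation}\label{eq:all}
|\sA_{g,a+n}|=b_n\bigl(1+O(n^{-1/2})\bigr)\qquad\text{for }\sA=\sL,\sP,\sR,\sRH,\sG.
\end{equation}
For $a=0$ we have $b_n=c_g\,n^{(3g-5)/2}\rho^{-n}$.
\end{proof}

\subsection{Propagation from genus two}

For $\sA$ one of $\sP,\sR,\sRH,\sG$, let $I^{\sA}$ be the kernel of $\sS\to\sA$. These kernels are graded and stable under relabeling. They have two further properties, for any stable graph $\Lambda$ with a chosen vertex $v$.
\begin{enumerate}
\item[(a)] If $z\in I^{\sA}$ is inserted at $v$, and arbitrary elements of $\sS$ at the other vertices, the result lies in $I^{\sA}$.
\item[(b)] Let $z\in I^{\sA}$, and let $c$ be a tensor of elements of $\sS$ at the vertices other than $v$. Multiply $\xi_\Lambda^*z$ by $c$ and integrate over these vertices. The result, which we call the \emph{contraction} of $\xi_\Lambda^*z$ with $c$, lies in $I^{\sA}$.
\end{enumerate}
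For $\sP$ they follow from (F3). For $\sR$ and $\sRH$ they express that push-forward and pull-back are well defined. For $\sG$ they follow from the projection formula.

Assume now that $\sA\twoheadrightarrow\sB$ and $I^{\sA}_{2,m}\neq I^{\sB}_{2,m}$ for some $m\geq1$. We attach tails and detect the resulting classes by self-intersection, as Canning~\cite{Canning} does for a single class. The first step produces a symmetric class, which is needed in the unlabeled case.

\begin{lem}[a symmetric relation]\label{lem:seed}
For some $M\geq1$ there is a homogeneous $\Sym_M$-invariant element $\zeta\in I^{\sB}_{2,1+M}$ such that $\psi_\bullet\zeta\notin I^{\sA}_{2,1+M}$. Here $\bullet$ is the point that is not permuted.
\end{lem}

\begin{proof}
Choose a homogeneous $z\in I^{\sB}_{2,m}\setminus I^{\sA}_{2,m}$, and put $M+1=\sum_{i=1}^m(m+2+i)$. Consider the ordered partitions $\mathcal J=(J_1,\ldots,J_m)$ of $\{\bullet,1,\ldots,M\}$ such that $J_i$ has $m+2+i$ elements and $\bullet\in J_m$. Let
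\[
\xi_{\mathcal J}:\Mb_{2,m}\times\prod_i\Mb_{0,J_i\cup\{*_i\}}\to\Mb_{2,1+M}
\]
attach the $i$-th tail at the $i$-th point. Put $\zeta=\sum_{\mathcal J}\xi_{\mathcal J*}(z\otimes1)$. This element is homogeneous and invariant, and it lies in $I^{\sB}$ by (a).

Two rational tails of a curve of genus two are nested or disjoint. So if the images of $\xi_{\mathcal J}$ and $\xi_{\mathcal J'}$ meet, then each block of one partition is either contained in a block of the other or is a union of at least two such blocks. The block sizes lie between $m+3$ and $2m+2$, which excludes the second case. Since the sizes are distinct, $\mathcal J=\mathcal J'$. A stable curve has at most one rational tail with a given set of points, so (F1) gives
\[
\xi_{\mathcal J}^*(\psi_\bullet\zeta)=\psi_\bullet\prod_{i=1}^m(-\psi_i-\psi_{*_i})\cdot(z\otimes1).
\]
Each space of tails has dimension at least two. Let $c$ be the monomial in the $\psi_{*_i}$ for which $c\,\psi_\bullet\prod_i\psi_{*_i}$ has top degree on every tail. Its integral is a product of multinomial coefficients and hence nonzero. All terms containing some $\psi_i$ integrate to zero for reasons of degree. So the contraction with $c$ is a nonzero multiple of $z$, and (b) shows that $\psi_\bullet\zeta\notin I^{\sA}$.
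\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Part (1) follows from part (2) and $\sRH_{2,20}\neq\sG_{2,20}$~\cite{PT,Pet2}. The upper bound in (2) follows from Theorem~\ref{thm:upper}. It remains to prove the lower bound.

Take $\zeta$ and $M$ from Lemma~\ref{lem:seed}, and let $n>2M+2$. For an $M$-element subset $J$ of $\{1,\ldots,n\}$ with complement $J^c$, let
\[
\xi_J:\Mb_{2,\{\bullet\}\cup J}\times\Mb_{g-2,\{\bullet\}\cup J^c}\to\Mb_{g,n}
\]
glue the two points $\bullet$. By (a) and the invariance of $\zeta$, we have an equivariant map
\[
\mu:\bigoplus_J\sS_{g-2,\{\bullet\}\cup J^c}\to I^{\sB}_{g,n}/I^{\sA}_{g,n},\qquad(y_J)\mapsto\sum_J\xi_{J*}(\zeta\otimes y_J).
\]
Its target is the kernel of $\sA_{g,n}\to\sB_{g,n}$. We bound the kernel of $\mu$.

Fix $J$, and compute $\xi_J^*\xi_{J'*}$ by (F1). Two different separating nodes cannot cut off nested subcurves of genus two with $M$ marked points each, since the part between the nodes would be unstable. Nor can two such subcurves cover the curve, since $n>2M$. So they are disjoint, which requires $g\geq4$ and $J\cap J'=\emptyset$. Let $C_J\subset\sS_{g-2,\{\bullet\}\cup J^c}$ be spanned by the push-forwards from the divisors that cut off a subcurve of genus two whose marked points are exactly $M$ elements of $J^c$. For $g\leq3$ this space is zero. We obtain
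\[
\xi_J^*\sum_{J'}\xi_{J'*}(\zeta\otimes y_{J'})\equiv-\psi_\bullet\zeta\otimes y_J-\zeta\otimes\psi_\bullet y_J\pmod{\sS_{2,\{\bullet\}\cup J}\otimes C_J}.
\]

Suppose that $\mu$ vanishes on $(y_J)$. Let $c\in\sS_{g-2,\{\bullet\}\cup J^c}$ pair to zero with $C_J$. By (b),
\[
\Bigl(\int cy_J\Bigr)\psi_\bullet\zeta+\Bigl(\int c\,\psi_\bullet y_J\Bigr)\zeta\in I^{\sA}.
\]
The two terms have different degrees and $\psi_\bullet\zeta\notin I^{\sA}$. Hence $\int cy_J=0$ for all such $c$. The pairing on $\sG$ is perfect, so the image of $y_J$ in $\sG_{g-2,\{\bullet\}\cup J^c}$ lies in the image $\overline C_J$ of $C_J$.

It follows that the image of $\mu$ surjects onto $\bigoplus_J\sG_{g-2,\{\bullet\}\cup J^c}/\overline C_J$. The trivial representation of $\Sym_M$ has size at least $1/M!$, so the product rule gives
\begin{equation}\label{eq:lowerbound}
|\ker(\sA_{g,n}\to\sB_{g,n})|\geq\frac1{M!}\Bigl(|\sG_{g-2,1+(n-M)}|-|\overline C_J|\Bigr),
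\end{equation}
where the sizes on the right refer to $\Sym_{n-M}$. We have
\[
|\sG_{g-2,1+(n-M)}|=\Theta\bigl(n^{(3g-9)/2}\rho^{-n}\bigr),
\]
by~\eqref{eq:all} with $a=1$ if $g\geq3$, and by (F2) and~\eqref{eq:genus0} if $g=2$. For $g\geq4$ the product rule gives
\[
|\overline C_J|\leq|H^*(\Mb_{2,1+M})|\cdot|H^*(\Mb_{g-4,2+(n-2M)})|=O\bigl(n^{(3g-13)/2}\rho^{-n}\bigr),
\]
by Theorem~\ref{thm:betti} with $a=2$ if $g\geq5$, and by~\eqref{eq:genus0} if $g=4$. So the right-hand side of~\eqref{eq:lowerbound} has order $n^{(3g-9)/2}\rho^{-n}$. By Theorem~\ref{thm:dimension}, this is the order of $n^{-2}|\sR_{g,n}|$.
\end{proof}

\section{Conclusion}

Table~\ref{tab:summary} compares the labeled and the unlabeled results. The symmetries of the tails change the growth constant, but they change none of the exponents. The results are asymptotic, and they do not give an exact presentation of the tautological ring. We have not determined the constant in Theorem~\ref{thm:lower}. We have also not decided how the kernel of $\sP\to\sRH$ is divided between $\sP\to\sR$ and $\sR\to\sRH$. By Theorem~\ref{thm:lower}(2), each of these two maps has a kernel of relative size $\Theta(n^{-2})$ for every $g\geq2$ as soon as it fails to be injective in genus two.

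\begin{table}[!ht]
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
 & labeled points & unlabeled points\\
\hline\hline
growth constant $\rho^{-1}$ & $1/(e-2)$ & $\approx2.65$\\
\hline
dimension of $\sL,\sP,\sR,\sRH,\sG$ & $\sim c_g\,n^{(3g-5)/2}\rho^{-n}\,n!$ & $\sim c_g\,n^{(3g-5)/2}\rho^{-n}$\\
\hline
relative size of $\ker(\sP\to\sR)$ & $O(n^{-2})$ & $O(n^{-2})$\\
relative size of $\ker(\sR\to\sRH)$ & $O(n^{-2})$ & $O(n^{-2})$\\
relative size of $\ker(\sRH\to\sG)$ & $\Theta(n^{-2})$ & $\Theta(n^{-2})$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab:summary}Tautological rings in fixed genus $g\geq2$. The constants $c_g$ are those of Theorem~\ref{thm:dimension} and differ in the two columns.}
\end{table}

\end{document}
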